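\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\title{From Relaxed to Full Local Decodability:\\ A Short Proof of the Soundness Threshold for Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally decodable code (LDC) lets one compute any message symbol from a few queries to a noisy codeword. In a relaxed LDC (RLDC), the decoder may also give up when the codeword is noisy. Grigorescu, Kumar, Manohar, and Mon proved that a linear $q$-query RLDC over $\F$ with perfect completeness and soundness error below $|\F|^{-\floor{q/2}}$ is a $q$-query LDC. Their proof makes the decoder nonadaptive, puts it in a canonical form, extracts a smooth part from it, and analyzes the remainder through spaces of local parity checks.

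We give a self-contained proof, about one page long, that needs none of these steps. It runs the given decoder on a splice of two independent random codewords and applies one elementary inequality at each leaf of its decision tree.

The same argument gives a larger decoding radius, handles any completeness $c$ with threshold $c\,|\F|^{-\floor{q/2}}$, and applies to locally correctable codes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Locally decodable codes (LDCs), formalized by Katz and Trevisan~\cite{KT00}, encode $k$ symbols as $n$ symbols so that each message symbol can be found with a few random queries, even after a constant fraction of the encoding has been altered. With a constant number of queries, the known constructions have length superpolynomial in $k$~\cite{Yek08,Efr12}. Ben-Sasson, Goldreich, Harsha, Sudan, and Vadhan~\cite{BGHSV06} showed that nearly linear length is possible if the decoder may answer $\bot$ on corrupted words. Such codes are called relaxed locally decodable codes (RLDCs).

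Several recent works ask when this relaxation adds power. Block et al.~\cite{BBC+23} showed that binary $2$-query RLDCs yield $2$-query LDCs. In the other direction, Grigorescu, Kumar, Manohar, and Mon~\cite{GKMM25} built a binary linear $15$-query RLDC that is not an LDC for any constant number of queries. Gur, Minzer, Weissenberg, and Zheng~\cite{GMWZ25} separated the two notions at $3$ queries over a constant-size alphabet.

The main theorem of~\cite{GKMM25} identifies a regime in which the notions coincide for every $q$: a linear $q$-query RLDC over $\F$ is an LDC once its soundness error is below $|\F|^{-\floor{q/2}}$. The exponent matters. For binary codes and $q=3$ it makes the threshold $1/2$, which covers the customary soundness error of $1/3$. Cheng, Li, and Mao~\cite{CLM26} later proved a version for nonlinear codes over an alphabet $\Sigma$. Their version needs a nonadaptive decoder and soundness error below $|\Sigma|^{-q}$, so it does not recover the linear theorem. To our knowledge, the proof in~\cite{GKMM25} is the only previous one. In this work we give a simpler proof.

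\subsection{Our results}

We begin with the definitions. Throughout, $\F$ is a finite field, $q\ge 1$ is an integer, $\Delta$ is Hamming distance, and
\[
\theta := |\F|^{-\floor{q/2}} .
\]

\begin{definition}[Local decoding and correction, relaxed and full]
A \emph{$q$-query decoder} is a randomized algorithm $\Dec^y(i)$ that inspects at most $q$ coordinates of a word $y\in\F^n$, possibly adaptively, and returns an element of $\F\cup\{\bot\}$. A code $C\colon\F^k\to\F^n$ is a \emph{$(q,\delta,c,s)$-RLDC} if some $q$-query decoder satisfies, for all $b\in\F^k$ and $i\in[k]$:
\begin{enumerate}
\item[(1)] (completeness) $\Pr[\Dec^{C(b)}(i)=b_i]\ge c$;
\item[(2)] (soundness) $\Pr[\Dec^{y}(i)\notin\{b_i,\bot\}]\le s$ whenever $\Delta(y,C(b))\le\delta n$.
\end{enumerate}
If the decoder never returns $\bot$, then $C$ is a \emph{$(q,\delta,c,s)$-LDC}. Relaxed and full locally correctable codes (\emph{RLCCs} and \emph{LCCs}) are obtained by giving the decoder $u\in[n]$ in place of $i$, and asking for $C(b)_u$ in place of $b_i$.
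\end{definition}

\paragraph{The main result.}
We prove the threshold theorem in the following form.

\begin{mtheorem}[Soundness threshold]
\label{thm:main}
Suppose that a linear code $C\colon\F^k\to\F^n$ is a $(q,\delta,c,s)$-RLDC, with a decoder that may be adaptive, and that $s<c\,\theta$. Then $C$ is a $(q,\delta\eps/q,1,\eps)$-LDC for every $\eps>0$. The new decoder is nonadaptive and returns a linear combination of the symbols it reads. The same implication holds from RLCCs to LCCs.
\end{mtheorem}

The statements of~\cite{GKMM25} are special cases. Item~(1) below is their Theorem~2 for $\F=\F_2$, and contains their Theorem~4.1 for general $\F$. Items~(2) and~(3) are their Theorem~1 and Corollary~1.10.

\begin{corollary}[\cite{GKMM25}]
\label{cor:gkmm}
Let $C$ be a linear code, let $\eps>0$ and $0<\alpha\le1$, and allow adaptive decoders. The following statements hold, as do their analogues for RLCCs and LCCs.
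\begin{enumerate}
\item[(1)] If $C$ is a $(q,\delta,1,s)$-RLDC with $s\le(1-\alpha)\theta$, then it is a $(q,\alpha\delta\eps/q,1,\eps)$-LDC.
\item[(2)] If $C$ is a binary $(3,\delta,1,\frac12-\eta)$-RLDC with $\eta>0$, then it is a $(3,2\eta\delta\eps/3,1,\eps)$-LDC.
\item[(3)] If $C$ is a binary $(q,\delta,1-\eta,s)$-RLDC with $s\le(1-\alpha)\theta-3\eta$, then it is a $(q,\alpha\delta\eps/q,1,\eps)$-LDC.
\end{enumerate}
\end{corollary}

\begin{proof}
In~(1) we have $s<\theta$, and in~(3) we have $s<\theta-3\eta\le(1-\eta)\theta$. So Theorem~\ref{thm:main} applies and gives the radius $\delta\eps/q\ge\alpha\delta\eps/q$. Item~(2) is~(1) with $\theta=1/2$ and $\alpha=2\eta$.
\end{proof}

Note that the radius in Theorem~\ref{thm:main} does not shrink as $s$ approaches the threshold, and that imperfect completeness costs only the factor $c$. We do not revisit the code constructions of~\cite{GKMM25}, or their decoder transformation as a result in its own right.

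We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The proof relies on no outside result.

\section{Techniques}
\label{sec:techniques}

In this section we compare the two proofs and credit the ideas that we borrow. Fix the message symbol $b_i$ to be decoded.

\subsection{The earlier proof strategy}

The proof in~\cite{GKMM25} turns the relaxed decoder into a full one in four stages.
\begin{enumerate}
\item[(1)] The decoder is made nonadaptive, using a refinement of a transformation of Goldberg~\cite{Gol24}.
\item[(2)] Its decision rule is replaced by a canonical one, so that only its query distribution matters.
\item[(3)] The frequently queried coordinates form a small set $H$. The distribution is conditioned on query sets that still determine $b_i$ once $H$ is removed, and the result is shown to be smooth.
\item[(4)] To justify this conditioning, every other query set is shown to be fooled with probability at least $\theta$ when $H$ is overwritten by a random codeword. This is their Lemma~4.3, which is proved by bounding the dimension of a quotient of two spaces of local parity checks.
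\end{enumerate}
Cheng, Li, and Mao~\cite{CLM26} also work with a canonical nonadaptive decoder and its frequently queried coordinates. They overwrite those coordinates with uniformly random symbols, which leads to the exponent $q$.

\subsection{Fooling the decoder one leaf at a time}

\paragraph{Choosing $H$ from the code.}
We never modify the relaxed decoder or look at its query distribution. Instead, we take a maximal family of disjoint sets, each of size at most $q$ and each determining $b_i$, and let $H$ be their union. If $H$ is large, then reading a random member of the family is already a local decoder. If $H$ is small, we can afford to corrupt all of it, and no $q$ coordinates outside $H$ reveal anything about $b_i$. This replaces stage~(3). Decoding from disjoint sets, and finding them by maximality, are standard ideas in the study of LDCs~\cite{KT00,GKST06}.

\paragraph{Splicing two random codewords.}
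Suppose that $H$ is small. We splice a random codeword $x$ with $b_i=0$, used on $H$, with an independent random codeword having $b_i=1$, used elsewhere. This is the corruption of~\cite{GKMM25}, except that both codewords are random. Using a random codeword to deal with adaptivity is an idea from~\cite{Gol24} and, in property testing, from~\cite{BHR05}.

Reaching a given leaf of the decoder's decision tree means satisfying a condition $A$ inside $H$ and a condition $B$ outside $H$. This is the rectangle property familiar from communication complexity~\cite{KN97}. The codeword $x$ reaches the leaf with probability $\Pr[A\cap B]$, and the spliced word reaches it with probability $\Pr[A]\Pr[B]$. As in~\cite{GKMM25}, the exponent arises because one side of the cut receives at most $\floor{q/2}$ queries. Our new step is to use this through the inequality
\[
\Pr[A]\Pr[B]\ \ge\ \theta\cdot\Pr[A\cap B].
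\]
It holds at every leaf, whatever the leaf's label and however its queries were chosen. It therefore replaces stage~(4) and makes stages~(1) and~(2) unnecessary.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Linear codes}

We write $[n]=\{1,\dots,n\}$, and $z|_S$ for the restriction of a word $z$ to $S\subseteq[n]$. A linear code is an injective linear map $C\colon\F^k\to\F^n$, and we also write $C$ for its image.

\begin{fact}
\label{fact:uniform}
Let $x$ be uniform on a linear subspace of $\F^n$, and let $S\subseteq[n]$. Every value that $x|_S$ can take has probability at least $|\F|^{-|S|}$.
\end{fact}

\begin{proof}
The nonempty fibers of the linear map $x\mapsto x|_S$ all have the same size, and there are at most $|\F|^{|S|}$ of them.
\end{proof}

\subsection{Decoders as decision trees}

Once its index and its coins are fixed, a $q$-query decoder is a decision tree of depth at most $q$, with leaves labeled by $\F\cup\{\bot\}$. We may assume that it never repeats a query. The path to a leaf then specifies a set $Q\subseteq[n]$ with $|Q|\le q$ and answers $\sigma\in\F^Q$. A word $z$ reaches that leaf if and only if $z|_Q=\sigma$.

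\section{Small Soundness Error Forces Many Disjoint Recovery Sets}
\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}, treating RLDCs and RLCCs together. Fix the index given to the relaxed decoder, and write $D$ for the decoder on this index. The symbol to be recovered is a linear function $\varphi\colon C\to\F$ of the codeword: $\varphi(C(b))=b_i$ for an RLDC, and $\varphi(x)=x_u$ for an RLCC. If $\varphi$ is identically zero, the new decoder simply returns $0$. So assume $\varphi\neq0$.

\begin{definition}[Recovery sets]
A set $R\subseteq[n]$ is a \emph{recovery set} if $|R|\le q$ and every $w\in C$ with $w|_R=0$ has $\varphi(w)=0$.
\end{definition}

For a recovery set $R$, linearity gives a linear map $g_R\colon\F^R\to\F$ with $g_R(x|_R)=\varphi(x)$ for all $x\in C$. Since $\varphi\ne0$, recovery sets are nonempty. The relaxed decoder enters only through the next lemma, which we prove in Section~\ref{sec:splice}.

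\begin{lemma}[Splicing]
\label{lem:splice}
If some set $H\subseteq[n]$ with $|H|\le\delta n$ intersects every recovery set, then $s\ge c\,\theta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R_1,\dots,R_m$ be a maximal family of pairwise disjoint recovery sets, and let $H$ be their union. By maximality, $H$ intersects every recovery set. Since $s<c\,\theta$, Lemma~\ref{lem:splice} gives $|H|>\delta n$, and so $m>\delta n/q$.

On a word $y$, the new decoder picks $R$ uniformly from $R_1,\dots,R_m$ and returns $g_R(y|_R)$. It is always correct on codewords. If $y$ differs from a codeword $x$ in at most $\eps\delta n/q\le\eps m$ coordinates, then at most $\eps m$ of the disjoint sets contain an error. Hence the decoder returns $\varphi(x)$ with probability at least $1-\eps$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:splice}}
\label{sec:splice}

\begin{proof}
Draw $x$ uniformly from $\{w\in C:\varphi(w)=0\}$ and, independently, $x'$ uniformly from $\{w\in C:\varphi(w)=1\}$. Let $y$ equal $x$ on $H$ and $x'$ outside $H$. Then $\Delta(y,x')\le\delta n$ always, so the answer $0$ on $y$ is a soundness error. Averaging soundness and completeness over $x$ and $x'$ gives
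\begin{equation}
\label{eq:hyp}
\Pr[D^y=0]\le s\qquad\text{and}\qquad\Pr[D^x=0]\ge c .
\end{equation}
Now fix the coins of $D$ and a leaf $(Q,\sigma)$ of the resulting tree. We claim that
\begin{equation}
\label{eq:leaf}
\Pr[\,y|_Q=\sigma\,]\ \ge\ \theta\cdot\Pr[\,x|_Q=\sigma\,].
\end{equation}
Let $A$ be the event that $x$ agrees with $\sigma$ on $Q\cap H$, and let $B$ be the event that $x$ agrees with $\sigma$ on $Q\setminus H$. Thus $\Pr[\,x|_Q=\sigma\,]=\Pr[A\cap B]$. We may assume that this probability is positive, as otherwise~\eqref{eq:leaf} is trivial.

\medskip\noindent\textbf{The left side is a product.}
The set $Q\setminus H$ has size at most $q$ and misses $H$, so it is not a recovery set. Hence some $w\in C$ vanishes on $Q\setminus H$ and, after scaling, has $\varphi(w)=1$. Since $x+w$ has the same distribution as $x'$, the restrictions of $x$ and $x'$ to $Q\setminus H$ are identically distributed. As $x$ and $x'$ are independent, we get
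\[
\Pr[\,y|_Q=\sigma\,]=\Pr[A]\cdot\Pr[B].
\]

\medskip\noindent\textbf{One factor is large.}
One of the sets $Q\cap H$ and $Q\setminus H$ has at most $\floor{q/2}$ elements. The corresponding event has positive probability, so by Fact~\ref{fact:uniform} it has probability at least $\theta$. The other event has probability at least $\Pr[A\cap B]$. This proves~\eqref{eq:leaf}.

\medskip
Finally, sum~\eqref{eq:leaf} over the leaves labeled $0$ and average over the coins. Together with~\eqref{eq:hyp}, this yields
\[
s\ \ge\ \Pr[D^y=0]\ \ge\ \theta\cdot\Pr[D^x=0]\ \ge\ c\,\theta . \qedhere
\]
\end{proof}

\end{document}
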